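\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\setlist[enumerate]{label=(\alph*),itemsep=0.2em}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cSM}{{\mathcal{SM}}}
\newcommand{\sfa}{{\mathsf a}}
\newcommand{\sfc}{{\mathsf c}}
\newcommand{\eps}{\epsilon}
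\newcommand{\var}{\text{-}\mathrm{var}}
\newcommand{\mrd}{\mathop{}\!\mathrm{d}}
\newcommand{\id}{{\mathrm{id}}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Robust superdiffusive limits for symplectic maps\\ with a discrete symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study symplectic diffeomorphisms of $\T^2\times S^2$ that commute with a rotation of order $k\ge4$. For each $k$ we find an open set of such maps, containing explicit real-analytic ones, throughout which Birkhoff sums of H\"older observables converge to an $\alpha$-stable L\'evy process with
\[
\alpha=\frac{k-1}{k-2}\;.
\]
Thus superdiffusion survives every small perturbation that respects the symplectic form and the symmetry, and its index depends on the symmetry alone. We also prove tightness in $p$-variation. Consequently, fast-slow systems driven by these maps homogenise to Marcus stochastic differential equations.
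\end{abstract}

\tableofcontents

\section{Introduction}

Chaotic motion on a fast timescale can act on slow variables as L\'evy noise. To make this precise, let $f\colon M\to M$ preserve a probability measure $\mu$, let $v\colon M\to\R^d$ be bounded with mean zero, and let $\alpha\in(1,2)$. Consider the system
\begin{equation}\label{eq:fs}
\begin{cases}
\xi^{(n)}_{j+1}=\xi^{(n)}_j+n^{-1}a(\xi^{(n)}_j)+n^{-1/\alpha}b(\xi^{(n)}_j)v(y_j)\;,\\
y_{j+1}=f(y_j)
\end{cases}
\end{equation}
on $\R^m\times M$, and its driver
\begin{equation}\label{eq:Wn}
W_n(t)=n^{-1/\alpha}\sum_{j=0}^{\lfloor nt\rfloor-1}v\circ f^j\;,\qquad t\in[0,1]\;.
\end{equation}
Chevyrev, Friz, Korepanov and Melbourne~\cite{CFKM} proved that the slow variable converges to the solution of the Marcus equation
\begin{equation}\label{eq:SDE}
\mrd\Xi=a(\Xi)\mrd t+b(\Xi)\diamond\mrd L
\end{equation}
under two conditions: $W_n$ converges weakly to $L$ in the strong Skorokhod topology $\cSM_1$, and the $p$-variation $\|W_n\|_{p\var}$ is tight for $p>\alpha$. Their theory was extended beyond the Marcus regime in~\cite{CKM}.

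This leaves the question of which maps $f$ produce L\'evy noise. For H\"older observables, the established examples are intermittent interval maps~\cite{G,MZ,CFKM}, almost Anosov systems~\cite{BTT}, and billiards with flat cusps~\cite{JZ,JPZ,MV}. Related smooth conservative examples of slow mixing appear in~\cite{Br,EL,PSS}, and group extensions of intermittent maps in~\cite{GM}. All of them contain a degenerate periodic orbit or boundary point. The exponent is fixed by the form of the degeneracy, which a small perturbation removes. By contrast, the physics literature reports L\'evy flights in Hamiltonian systems over whole ranges of parameters~\cite{CS,SZK}. We know of no earlier proof that a non-Gaussian stable law for smooth observables persists under perturbation in such a system.

Here we prove that it does persist in the presence of a finite symmetry. Let $S\subset\R^3$ be the unit sphere, with area form $\varpi_S$ and poles $o_\pm=(0,0,\pm1)$. Put
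\[
M=\T^2\times S\;,\qquad \varpi_\kappa=\kappa\mrd x_1\wedge\mrd x_2+\varpi_S\;,
\]
and let $\mu$ be normalised volume. The group $\Z_k$ acts on $M$ by rotating $S$ about the vertical axis, and it fixes the tori $M_\pm=\T^2\times\{o_\pm\}$. Let $\cS_{k,\kappa}$ be the space of $C^{4k}$ diffeomorphisms of $M$ that preserve $\varpi_\kappa$ and commute with $\Z_k$, with the $C^{4k}$ topology. Throughout the paper,
\[
k\ge4\;,\qquad \alpha=\frac{k-1}{k-2}\;.
\]

Our main example is a classical spin with $k$-fold anisotropy, coupled to the cat map $A=\bigl(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\bigr)$. Let $\Psi'$ and $\Psi''$ be the time-one maps on $(M,\varpi_\kappa)$ of the Hamiltonians $\sin(2\pi x_1)\,z_3$ and $\sin(2\pi x_2)\re(z_1+iz_2)^k$. Then
\begin{equation}\label{eq:spin}
(A^N\times\id)\circ\Psi''\circ\Psi'
\end{equation}
is a real-analytic element of $\cS_{k,\kappa}$.

\begin{thm}\label{thm:spin}
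Let $N$ be large, and let $\kappa$ be large depending on $N$. The map~\eqref{eq:spin} has a neighbourhood $\cU$ in $\cS_{k,\kappa}$ with the following property. For every $f\in\cU$ there are independent, nonzero, centred $\alpha$-stable L\'evy processes $L^+,L^-$ without negative jumps such that, for every H\"older $v\colon M\to\R^d$ with $\int v\mrd\mu=0$,
\[
W_n\to_w \bar v_+L^++\bar v_-L^-\quad\text{in the $\cSM_1$ topology,}
\qquad\text{where}\quad \bar v_\pm=\int_{\T^2}v(x,o_\pm)\mrd x\;.
\]
Moreover, $\|W_n\|_{p\var}$ is tight for all $p>\alpha$. Both statements hold for any initial distribution $\PP\ll\mu$.
\end{thm}

For instance, the magnetisation $v=z_3$ has $\bar v_\pm=\pm1$. Its sums perform L\'evy flights of index $3/2$ for tetragonal symmetry and of index $5/4$ for hexagonal symmetry.

The particular Hamiltonians in~\eqref{eq:spin} are unimportant. Our main result, Theorem~\ref{thm:main}, covers every coupling that satisfies two nondegeneracy conditions. The mechanism is as follows.
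\begin{quote}
Symmetry makes the chaotic tori $M_\pm$ invariant. Together with the symplectic form, it forces the normal derivative to be a rotation, and it allows the squared distance $I$ to the torus to change by only $O(I^{k/2})$ per step. These changes accumulate diffusively, so escape takes about $I^{2-k}$ steps. Hence the points that are trapped for time $n$ have volume of order $n^{-1/(k-2)}=n^{1-\alpha}$.
\end{quote}

Turning this into a proof meets three difficulties.
\begin{itemize}
\item[(1)] The maps in $\cU$ need not be skew products, their centre direction is two-dimensional, and we have no Young tower. We work with a Markov chain on pieces of unstable leaves.

\item[(2)] Near $M_\pm$, the map $f$ is itself a fully coupled fast-slow system, whose small parameter is the slow variable. We construct a coordinate in which it behaves like a squared Bessel process of negative dimension. This uses the perturbed test function method~\cite{PSV}; compare~\cite{CGK} for random cylinder maps. The link between Bessel excursions and stable laws is familiar from kinetic Fokker-Planck equations~\cite{LP,FT}.

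\item[(3)] Away from $M_\pm$ we need quantitative mixing. DeWitt and Dolgopyat~\cite{DD} obtain an essential spectral gap on Sobolev spaces for random diffeomorphisms that are coexpanding on average. Their hypothesis fails at the poles, and our maps have no spectral gap. We adapt their estimate to a chain that is killed near the poles, and then remove the killing by analyticity in the killing rate.
\end{itemize}

Section~\ref{sec:setup} contains the statement of the main result, and Section~\ref{sec:model} constructs the Markov chain. Sections~\ref{sec:near} and~\ref{sec:away} analyse the chain near the tori and away from them. The main result is proved in Section~\ref{sec:limit}. In Section~\ref{sec:ex} we deduce Theorem~\ref{thm:spin} and the homogenisation of~\eqref{eq:fs}.

\paragraph{Notation}
Both $a\lesssim b$ and $a=O(b)$ mean that $|a|\le Cb$ for a constant $C$, and $a\sim b$ means that $a/b\to1$. The letters $C$ and $K$ denote constants that may change from line to line. We write $t_\pm=\max\{\pm t,0\}$ for the positive and negative parts of an expression, and $\|\cdot\|_{C^\eta}$ for the H\"older norm of exponent $\eta$.

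\section{Setup and result}\label{sec:setup}

This section describes the class of maps to which our argument applies.

\subsection{Equivariant area-preserving maps}

Let $S^*=S\setminus\{o_+,o_-\}$. Near $o_\pm$ we identify a point of $S$ with the complex number $z=(z_1+iz_2)\sqrt{2/(1\pm z_3)}$, and we write $z=\rho e^{i\theta}$. This chart preserves area, $\rho^2=2(1\mp z_3)$, and $\Z_k$ acts by roots of unity.

\begin{lemma}\label{lem:nf}
Let $G$ be an area-preserving $C^{2k}$ germ at $0$ that commutes with $\Z_k$. There are constants $\sfa,\sfa',\sfc,\sfc'$ with $|\sfa|=1$, and polynomials $P_1,P_2$, such that
\begin{align}
G(z)/z&=\sfa+\rho^2P_1(\rho^2)+\sfa'\rho^{k-2}e^{-ik\theta}+O(\rho^{k-1})\;,\label{eq:nf1}\\
|G(z)|^2&=\rho^2+\re\bigl((\sfc+\rho^2P_2(\rho^2))z^k\bigr)+\sfc'\rho^{2k-2}+O(\rho^{2k-1})\;.\label{eq:nf2}
\end{align}
\end{lemma}

\begin{proof}
The equivariant monomials of degree less than $k$ are $z\rho^{2j}$ and $\bar z^{k-1}$, which gives~\eqref{eq:nf1}. The invariant monomials of degree less than $2k$ are $\rho^{2j}$, $\rho^{2j}z^k$ and $\rho^{2j}\bar z^k$. So~\eqref{eq:nf2} holds with some polynomial $P_3(\rho^2)=\rho^2+\cdots$ in place of $\rho^2+\sfc'\rho^{2k-2}$. The curve $|G|^2=t$ then has the form
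\[
\rho^2=P_3^{-1}(t)+\re\bigl(\beta(t)e^{ik\theta}\bigr)+O(t^{k-1})
\]
for some function $\beta$. It encloses area $\pi t$, so $P_3^{-1}(t)=t+O(t^{k-1})$.
\end{proof}

\subsection{Main result}

Let $H\colon[0,1]\times M\to\R$ be a smooth, $\Z_k$-invariant, time-dependent Hamiltonian. Let $\Psi_\kappa$ be its time-one map on $(M,\varpi_\kappa)$, and put
\[
f_{N,\kappa}=(A^N\times\id)\circ\Psi_\kappa\in\cS_{k,\kappa}\;.
\]
For fixed $x\in\T^2$, let $g_x\colon S\to S$ be the time-one map of $H(\cdot,x,\cdot)$. As $\kappa\to\infty$, the map $\Psi_\kappa$ converges in $C^\infty$ to $(x,z)\mapsto(x,g_xz)$. At each pole, Lemma~\ref{lem:nf} associates coefficients $\sfa_x$ and $\sfc_x$ with $g_x$.

\begin{defn}
The Hamiltonian $H$ is \emph{nondegenerate} if
\begin{itemize}
\item[(N1)] for every $z\in S^*$, the map $x\mapsto g_xz$ has invertible derivative at almost every $x$;
\item[(N2)] at each pole, $\sfa_x$ is not constant, and $\sfc_x$ is not a constant multiple of $1-\sfa_x^k$.
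\end{itemize}
\end{defn}

These conditions are mild. Condition (N2) is open and dense, and (N1) can fail only if the Jacobian vanishes somewhere to infinite order in $x$.

\begin{thm}\label{thm:main}
Let $H$ be nondegenerate. For all large $N$, and all $\kappa$ large depending on $N$, the map $f_{N,\kappa}$ has a neighbourhood $\cU$ in $\cS_{k,\kappa}$ such that each $f\in\cU$ has the following properties.
\begin{enumerate}
\item The volume $\mu$ is mixing.
\item There are $C_\pm>0$ such that, for every H\"older $v\colon M\to\R^d$ with $\int v\mrd\mu=0$ and every probability measure $\PP\ll\mu$,
\[
W_n\to_w\bar v_+L^++\bar v_-L^-\quad\text{on $(M,\PP)$ in the $\cSM_1$ topology.}
\]
Here $L^\pm$ are independent centred stable processes with L\'evy measures $C_\pm r^{-1-\alpha}\mrd r$ on $(0,\infty)$.
\item For the same $v$ and $\PP$, the family $\|W_n\|_{p\var}$ is tight for every $p>\alpha$.
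\end{enumerate}
\end{thm}

\begin{rmk}
The constants $C_\pm$ are given in~\eqref{eq:C}. We make no claim about perturbations that break the symmetry, which need not preserve the tori. Nor do we treat trapping by KAM islands, which is the mechanism discussed in~\cite{CS,SZK}.
\end{rmk}

From now on, $H$ is fixed and nondegenerate.

\section{Markov chain formulation}\label{sec:model}

In this section we represent $f$ by a Markov chain that is close to the random composition of independent maps $g_x$, with $x$ uniform on $\T^2$.

Consider a finite directed graph, with multiple edges allowed. Its vertex set will be fixed once and for all. Let $\Sigma$ be the set of left-infinite paths $\omega$, and write $\omega e$ for $\omega$ followed by the edge $e$. Write $\omega\approx\omega'$ if the two paths end at the same vertex. Put $d(\omega,\omega')=4^{-t}$, where $t$ is the number of common final edges. On $\cX=\Sigma\times S$ we consider Markov operators
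\[
Ph(\omega,z)=\sum_e p_{\omega e}(z)\,h(\omega e,G_{\omega e}z)\;.
\]

\begin{defn}
Such an operator is an \emph{$\eps$-model} if the following hold.
\begin{itemize}
\item[(M1)] Each $G_\omega$ is an area-preserving diffeomorphism of $S$ that commutes with $\Z_k$ and fixes the poles. Each $p_\omega$ is positive and $\Z_k$-invariant.
\item[(M2)] There are points $x_e\in\T^2$ and constant transition probabilities $\bar p_e$ such that, in $C^{2k}$ norms and for $\omega\approx\omega'$,
\begin{gather*}
\|G_{\omega e}-g_{x_e}\|+\|\log(p_{\omega e}/\bar p_e)\|\le\eps\;,\\
\|G_{\omega e}-G_{\omega'e}\|+\|\log(p_{\omega e}/p_{\omega'e})\|\le\eps\, d(\omega,\omega')\;.
\end{gather*}
\item[(M3)] There is a probability vector $(\pi_j)$ such that, for all vertices $i,j$ and all Lipschitz $h\colon\T^2\to\R$,
\[
\Bigl|\sum_{e\colon i\to j}\bar p_eh(x_e)-\pi_j\int h\mrd x\Bigr|\le\eps\|h\|_{\Lip}\;.
\]
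\end{itemize}
\end{defn}

\begin{prop}\label{prop:model}
Let $\eps>0$. For all large $N$, all $\kappa$ large depending on $N$, and all $f\in\cS_{k,\kappa}$ near $f_{N,\kappa}$, there are an $\eps$-model and an almost everywhere defined map $\Pi\colon M\to\cX$ as follows.
\begin{enumerate}
\item On $(M,\mu)$, the sequence $X_n=\Pi\circ f^n$ is a Markov chain with operator $P$ and stationary law $\nu=\Pi_*\mu$. The $\sigma$-algebras $\sigma(X_n)$ increase to the Borel $\sigma$-algebra, modulo null sets.
\item At each pole, $\nu(\rho\le t)\sim t^2/4$ as $t\to0$.
\item There are $C=C(f)$ and probability measures $\nu_l$ on $\Sigma$ such that, for $l\ge1$,
\[
\int|h|\mrd\nu\le Ce^{\eps l}\iint|h(\omega,z)|\mrd z\mrd\nu_l(\omega)+C4^{-l}\|h\|_{\Lip}\;.
\]
\item Every H\"older $v$ on $M$ can be written as $v=\hat v(X_1)+\chi\circ f-\chi$, with $\hat v$ H\"older on $\cX$ and $\chi$ bounded. There are stationary measures $\nu^\pm$ on $\Sigma\times\{o_\pm\}$ with $\int\hat v\mrd\nu^\pm=\bar v_\pm$.
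\end{enumerate}
\end{prop}

\begin{proof}
Put $r=4k$ and $B=A^{\lfloor N/2\rfloor}$. Let $\lambda>1$ be the expanding eigenvalue of $A^N$, and let $(x^u,x^s)$ be orthonormal eigencoordinates. After conjugating by $B\times\id$, we may suppose that $f$ is as $C^r$-close as we wish to
\[
f_0(x,z)=(A^Nx,\,g_{Bx}z)\;.
\]
In this proof, $K$ is independent of $N$. Implied constants may depend on $N$, but they are uniform for $f$ near $f_0$.

\emph{Invariant manifolds.}
For large $N$, the foliation by spheres is $r$-normally hyperbolic for $f_0$. We use the following consequences of the persistence theorem and of the $C^r$ and H\"older section theorems~\cite{HPS,PSW}. On $\R^2\times S$, the map $f$ has invariant centre-unstable and centre-stable foliations. Their leaves are uniformly $C^r$ graphs, $C^1$-close to the hypersurfaces $\{x^s=\mathrm{const}\}$ and $\{x^u=\mathrm{const}\}$ respectively. Labelling the leaves by these constants defines a semiconjugacy from $f$ to $A^N$. The strong unstable line field $E^u$ is uniformly $C^{r-1}$ along centre-unstable leaves and uniformly $\frac12$-H\"older on $M$. These objects are $\Z_k$-invariant and depend continuously on $f$. For $f$ close to $f_0$, each iterate multiplies the vertical distance between two centre-unstable leaves by at most $e^\eps/\lambda$.

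Invariance of $\varpi_\kappa$ under $Df^{-n}$ shows that $\varpi_\kappa(E^u,E^{cu})=0$. So $E^u$ is the kernel of $\varpi_\kappa$ on each centre-unstable leaf, and holonomy along $E^u$ preserves $\varpi_\kappa$. A section $\{x^u=\mathrm{const}\}$ of a leaf is a graph over $S$ on which $\varpi_\kappa=\varpi_S$. Hence the holonomies between such sections are equivariant area-preserving maps of $S$.

\emph{The chain.}
Fix a Markov partition for $A$ into rectangles $R_i$. The edges from $i$ to $j$ are the components of $\operatorname{int}R_i\cap A^{-N}\operatorname{int}R_j$. A path $\omega$ ending at $i$ determines an unstable segment across $R_i$, and hence a piece of a centre-unstable leaf between two centre-stable leaves. Let $\iota(\omega,z)$ be the point of that leaf which has $S$-coordinate $z$ and the same $x^u$-coordinate as the left side of $R_i$. The \emph{plaque} $(\omega,z)$ is the part of the strong unstable curve through $\iota(\omega,z)$ that lies between the two centre-stable leaves.

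Outside a countable union of hypersurfaces, the plaques partition $M$. This defines $\Pi$. The image of the plaque $(\omega,z)$ is a union of plaques $(\omega e,G_{\omega e}z)$, which defines maps $G_\omega$ as in (M1).

The conditional measure of $\mu$ on a plaque has density with respect to $\mrd x^u$ proportional to
\begin{equation}\label{eq:dens}
\exp\sum_{n\ge1}\bigl(\log J(f^{-n}\iota(\omega,z))-\log J(f^{-n}y)\bigr)\;,
\end{equation}
where $J$ is the expansion of $x^u$ along $E^u$; see~\cite{PS}. This formula defines a probability measure on every plaque. Let $p_{\omega e}(z)$ be the mass it gives to the preimage of the plaque $(\omega e,G_{\omega e}z)$. Part (a) follows, since $X_{n-1}$ is a function of $X_n$ and plaques shrink under $f^{-1}$. Part (b) holds because the derivative of each holonomy at a pole is a rotation.

\emph{Conditions (M2) and (M3) for $f_0$.}
The construction also applies to $f_0$, and then $p_{\omega e}=\bar p_e$ is the relative width of the strip $e$. Choose $x_e\in Be$; this set has diameter at most $K\lambda^{-1/2}$. The map $G_{\omega e}$ is a holonomy followed by $g_{Bx}$, where $x$ is the point of the segment of $\omega$ on the left side of $e$.

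The slope $\mrd z/\mrd x^u$ of $E^u$ is a series whose $n$th term is $\lambda^{-n}$ times the $x^u$-derivative of $g_{Bx}$ at $A^{-Nn}x$, transported by $n-1$ fibre maps. This term has $C^{2k+1}(S)$ norm at most $K^n\lambda^{1/2-n}$. If $\omega\approx\omega'$ and $d(\omega,\omega')=4^{-t}$, the corresponding terms differ by at most $K^n\lambda^{-t}$. Summing the smaller of the two bounds over $n$ gives (M2), with $K\lambda^{-1/2}$ in place of $\eps$.

For $x$ uniform on an unstable segment across $R_i$, the pair $(Bx,A^Nx)$ equidistributes in $\T^4$ as $N\to\infty$, uniformly in the segment, by Weyl's criterion. This gives (M3), with $\pi_j$ the area of $R_j$.

\emph{Condition (M2) for $f$.}
Along centre-unstable leaves, $\|Df^{-1}\|\le K$. So the $n$th term in~\eqref{eq:dens} is $O((K/\lambda)^n)$ in $C^0$ and $O(K^{rn})$ in $C^{r-1}$. For large $N$, the series converges in $C^{r-2}$ by interpolation. Thus the data $(G_\omega,\log p_\omega)$ are bounded in $C^{r-2}$.

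Let $\omega\approx\omega'$ and $d(\omega,\omega')=4^{-t}$. By H\"older continuity of $E^u$ and Gronwall's inequality, the plaques $(\omega,z)$ and $(\omega',z)$ are $O((2/\lambda)^{t/2})$ apart. The $n$th terms in~\eqref{eq:dens} then differ by $O((K\lambda)^{n/2}(2/\lambda)^{t/4})$. Splitting the series at $n=t/6$ shows that the data at $\omega e$ and $\omega'e$ differ by $O(\lambda^{-t/8})$ in $C^0$. By interpolation they differ by $O(8^{-t})$ in $C^{2k}$, provided that $N$ is large. This proves the second bound in (M2) for $t$ larger than some $t_0(N,\eps)$. The remaining bounds follow from those for $f_0$, because the data converge in $C^{2k}$, uniformly in $\omega$, as $f\to f_0$.

\emph{Part (c).}
There are $O(\lambda^l)$ paths of length $l$. The points of $M$ whose last $l$ edges form a given path lie in a slab of vertical thickness $O((e^\eps/\lambda)^l)$. Choose one $\omega$ that ends in this path. On the slab, we may compute $h\circ\Pi$ using $\omega$ and the holonomies of its leaf, at a cost $O(4^{-l}\|h\|_{\Lip})$. These holonomies preserve area, so the resulting integral is $O((e^\eps/\lambda)^l)\int|h(\omega,z)|\mrd z$. Let $\nu_l$ be uniform on the chosen paths.

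\emph{Part (d).}
Write $y^*=\iota(\Pi y)$ and $\chi(y)=\sum_{n\ge1}\bigl(v(f^{-n}y)-v(f^{-n}y^*)\bigr)$. Then
\[
(v+\chi-\chi\circ f)(y)=v(f^{-1}(fy)^*)+\sum_{n\ge1}\bigl(v(f^{-n-1}(fy)^*)-v(f^{-n}y^*)\bigr)\;.
\]
The right side is a function $\hat v$ of $X_1$. Its terms decay exponentially, and their H\"older norms grow at most exponentially, so $\hat v$ is H\"older. The same identity holds almost everywhere on $M_\pm$. There $f$ is an area-preserving Anosov map, and the conditional measures of area are again given by~\eqref{eq:dens}. Let $\nu^\pm$ be the image of this area under $\Pi$.
\end{proof}

All models below are those given by Proposition~\ref{prop:model}. For each vertex $j$ we fix a path $\omega_j$ that ends at $j$. For a function $h$ on $\Sigma$ or on $\cX$, we put $\bar h=\sum_j\pi_jh(\omega_j,\cdot)$.

\section{Results near the invariant tori}\label{sec:near}

In this section we fix a pole $o$ and compare the chain near $o$ with the diffusion generated by
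\[
\cL F(r)=\frac{rF''(r)}{\alpha-1}-F'(r)\;.
\]
Note that $\cL r=-1$ and $\cL r^\alpha=0$. Put $\delta=(\alpha-1)/2=1/(2k-4)$. Constants in this section do not depend on the model, provided that $\eps$ is small.

\begin{thm}\label{thm:bessel}
There are $D\in[C^{-1},C]$ and functions $Y\ge1$, $\chi_1$, $\chi_2$ on $\Sigma\times(S\setminus\{o\})$, with $|\chi_i|\le C$, and with $Y=1$ and $\chi_i=0$ outside a small cap around $o$, such that:
\begin{enumerate}
\item $Y=D^{-1}\rho^{4-2k}(1+O(\rho))$ near $o$. Each transition changes $Y$ by a bounded factor and by an amount $O(Y^{1/2})$.
\item For $F\in C^3(0,\infty)$, the function $F^\sharp=F(Y)+F'(Y)\chi_1+YF''(Y)\chi_2$ satisfies
\begin{equation}\label{eq:gen}
(P-1)F^\sharp=(\cL F)(Y)+O(Y^{-\delta}|F|_Y)\;,
\end{equation}
where $|F|_Y$ is the supremum of $|F'(r)|+r|F''(r)|+r^2|F'''(r)|$ over $r\in[Y/C,CY]$.
\item The function $u=(1-P)(Y+\chi_1)$ extends to a H\"older function on $\cX$. It satisfies $u=1+O(Y^{-\delta})$ and vanishes near the other pole.
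\end{enumerate}
\end{thm}

\subsection{Poisson equations at the pole}

Let $\sfa_\omega,\sfc_\omega$ be the coefficients of $G_\omega$ in Lemma~\ref{lem:nf}. For $|j|\le2$, define
\[
L_jh(\omega)=\sum_ep_{\omega e}(o)\,\sfa_{\omega e}^{jk}\,h(\omega e)\;,\qquad
\beta_j=\int\sfa_x^{jk}\mrd x\;.
\]
By (N2) and connectedness of $\T^2$, we have $|\beta_j|<1$ for $j\ne0$. Let $\ell(h)$ be the Lipschitz constant of $h$ over pairs $\omega\approx\omega'$. By (M2) and (M3),
\[
\|L_jh-\beta_j\bar h\|_\infty\le\ell(h)+C\eps\|h\|_\infty\;,\qquad
\ell(L_jh)\le\tfrac14\ell(h)+C\eps\|h\|_\infty\;.
\]
So in the norm $\|h\|_\infty+2\ell(h)$, the operators $L_j$ with $j\neq0$ are uniform contractions, and $L_0$ is a uniform contraction modulo constants. In particular, $L_0$ has a unique stationary measure $\nu^o$.

Let $\cT$ be the space of functions $h=\sum_{|j|\le2}h_j(\omega)e^{ijk\theta}$ with Lipschitz coefficients. We call $\int h_0\mrd\nu^o$ the \emph{mean} of $h$. Since $P(h_je^{ijk\theta})=(L_jh_j)e^{ijk\theta}+O(\rho)$, every $h\in\cT$ has a corrector $\chi_h\in\cT$, of norm $O(\|h\|)$, with
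\begin{equation}\label{eq:poisson}
h+(P-1)\chi_h=\operatorname{mean}(h)+O(\rho\|h\|)\;.
\end{equation}

\subsection{The Bessel coordinate}

\begin{proof}[Proof of Theorem~\ref{thm:bessel}]
Up to $O(\rho^k)$, the weight $p_\omega$ is a polynomial in $\rho^2$. Hence~\eqref{eq:nf2} gives
\[
(P-1)\log\rho^2=\re\Bigl(e^{ik\theta}\sum_{l=k-2}^{2k-5}\rho^lc_l(\omega)\Bigr)+\rho^{2k-4}(\tau+O(\rho))\;,
\]
with $c_l$ Lipschitz, $c_{k-2}=L_0\sfc$ and $\tau\in\cT$. Similarly, for Lipschitz $h$ on $\Sigma$, formula~\eqref{eq:nf1} gives
\[
P(h\rho^le^{ik\theta})=\rho^le^{ik\theta}\Bigl(L_1h+\sum_{j=1}^{k-3}\rho^jh^{(j)}(\omega)\Bigr)+\rho^{l+k-2}(\tau'+O(\rho))\;,
\]
with $h^{(j)}$ Lipschitz and $\tau'\in\cT$. As $1-L_1$ is invertible, we can choose $h_{k-2},\dots,h_{2k-5}$ in turn so that
\[
\Lambda=\log\rho^2+\re\Bigl(e^{ik\theta}\sum_{l=k-2}^{2k-5}\rho^lh_l(\omega)\Bigr)
\quad\text{satisfies}\quad
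(P-1)\Lambda=\rho^{2k-4}(\tau_1+O(\rho))
\]
for some $\tau_1\in\cT$. The first equation to solve is $(1-L_1)h_{k-2}=L_0\sfc$.

Along the edge $e$, the increment of $\Lambda$ is $\rho^{k-2}\bigl(\re(\Delta(\omega e)e^{ik\theta})+O(\rho)\bigr)$, where
\[
\Delta(\omega e)=\sfc_{\omega e}+\sfa_{\omega e}^kh_{k-2}(\omega e)-h_{k-2}(\omega)\;.
\]
Its conditional second moment is therefore $\rho^{2k-4}(\tau_2+O(\rho))$ with $\tau_2\in\cT$. Let $m_1,m_2$ be the means of $\tau_1,\tau_2$, so that $m_2=\frac12\int|\Delta|^2\mrd\nu^o$. As $\eps\to0$, the function $h_{k-2}$ tends uniformly to the constant $h_*=(1-\beta_1)^{-1}\int\sfc_x\mrd x$. Consequently, by (N2),
\begin{equation}\label{eq:m2}
m_2\to\frac12\int|\sfc_x-h_*(1-\sfa_x^k)|^2\mrd x>0\;.
\end{equation}

For $\psi\in C^3(\R)$, put
\[
\tilde\psi=\psi(\Lambda)+\rho^{2k-4}\bigl(\psi'(\Lambda)\chi_{\tau_1}+\tfrac12\psi''(\Lambda)\chi_{\tau_2}\bigr)\;.
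\]
Taylor's formula and~\eqref{eq:poisson} give
\begin{equation}\label{eq:genlog}
(P-1)\tilde\psi=\rho^{2k-4}\bigl(m_1\psi'(\Lambda)+\tfrac12m_2\psi''(\Lambda)+O(\rho\|\psi\|_\Lambda)\bigr)\;,
\end{equation}
where $\|\psi\|_\Lambda$ is the supremum of $|\psi'|+|\psi''|+|\psi'''|$ on $[\Lambda-1,\Lambda+1]$.

Invariance of volume determines the drift $m_1$. Take $\psi\ge0$ nonzero and compactly supported, apply~\eqref{eq:genlog} to $\psi(\cdot+R)$, and integrate against $\nu$. The left side vanishes. By Proposition~\ref{prop:model}(b), $\nu(\Lambda\le t)\sim e^t/4$ as $t\to-\infty$. Multiplying by $e^{(k-1)R}$ and letting $R\to\infty$, we obtain
\[
\int e^{(k-1)t}\bigl(m_1\psi'(t)+\tfrac12m_2\psi''(t)\bigr)\mrd t=0\;,
\qquad\text{so that}\quad m_1=\tfrac12(k-1)m_2\;.
\]

Near $o$, define $Y=D^{-1}e^{-(k-2)\Lambda}$ with $D=\frac12(k-2)m_2$. For $\psi(\Lambda)=F(Y)$ we find
\[
m_1\psi'+\tfrac12m_2\psi''=DY\bigl((k-2)YF''-F'\bigr)=DY\,\cL F\;.
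\]
Since $DY\rho^{2k-4}=1+O(\rho)$, the function $\tilde\psi$ has the form $F^\sharp$ with bounded $\chi_i$, and~\eqref{eq:genlog} becomes~\eqref{eq:gen}. Extend $Y$ and $\chi_i$ by means of a cutoff. Where $Y$ is bounded,~\eqref{eq:gen} is trivial, as both $(P-1)F^\sharp$ and $\cL F$ are $O(|F|_Y)$. This proves (b). Part (a) follows because the increments of $\Lambda$ are $O(\rho^{k-2})$.

Finally, taking $F(r)=r$ gives $u=1+O(\rho)$. The local Lipschitz constant of $u$ is bounded by a power of $1/\rho$, so $u$ is H\"older.
\end{proof}

For the rest of the paper, fix $q$ with $(1+\alpha)/2<q<\alpha$.

\begin{cor}\label{cor:lyap}
\begin{enumerate}
\item $\nu(Y>r)\sim\frac14(Dr)^{1-\alpha}$ as $r\to\infty$.
\item There is a function $V$ with $Y^q/2\le V\le CY^q$ and $PV\le V-C^{-1}Y^{q-1}+C$.
\item Every stationary probability measure $\nu'$ on $\Sigma\times S^*$ satisfies $\int Y^{q-1}\mrd\nu'\le C$ and $\int u\mrd\nu'=0$.
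\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Proposition~\ref{prop:model}(b). For (b), note that $\cL r^q$ is a negative multiple of $r^{q-1}$, and let $V$ be $(r^q)^\sharp$ plus a constant. Then
\[
n^{-1}\sum_{j<n}P^j\min\{Y^{q-1},R\}\le\min\{R,\,C+CV/n\}\;.
\]
Integrating, and letting first $n$ and then $R$ tend to infinity, gives the first claim in (c).

For the second claim, let $F(r)=R\,\Theta(r/R)$, where $\Theta$ is smooth, equals $r$ near $0$, and is eventually constant. Then $F^\sharp$ is bounded, so $\int(1-P)F^\sharp\mrd\nu'=0$. By~\eqref{eq:gen} the integrand is bounded uniformly in $R$, and it tends to $u$ as $R\to\infty$.
\end{proof}

\section{Results away from the invariant tori}\label{sec:away}

In this section we show that the chain forgets its initial state exponentially fast, unless it spends a definite fraction of its time near the poles.

Write $Y_\pm,u_\pm,D_\pm$ for the objects of Theorem~\ref{thm:bessel} at $o_\pm$, and put $Y_*=Y_++Y_-$. Given $\phi\colon S\to[0,1]$, regarded as a function on $\cX$, let $U_n=\sum_{j<n}\phi(X_j)$. Under $\PP_y$, the chain $X$ starts at $y$, and $X'$ is an independent copy with initial law $\nu$ and sums $U_n'$.

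\begin{thm}\label{thm:mix}
There are $\phi$ and $\tau>0$ such that every $\eps$-model with $\eps$ small has the following properties.
\begin{enumerate}
\item $\PP_y(U_n>\tau n)\lesssim n^{1-q}+(Y_*(y)/n)^q$ for $y\in\Sigma\times S^*$.
\item For each $\eta\in(0,1]$ there is $\vartheta<1$ such that, for all real $h\in C^\eta(\cX)$ and all $n\ge1$,
\[
\Bigl|P^nh(y)-\int h\mrd\nu\Bigr|\le\cE_n(y)+\E_y\bigl[\,|h(X_n)|+|h(X_n')|\,;\ \max\{U_n,U_n'\}>\tau n\bigr]\;,
\]
where $\cE_n\ge0$ and $\int\cE_n\mrd\nu\lesssim\vartheta^n\|h\|_{C^\eta}$.
\end{enumerate}
Here $\vartheta$ and the implied constants may depend on the model.
\end{thm}

By (a) and Corollary~\ref{cor:lyap}(a), we have $\PP_\nu(U_n>\tau n)\lesssim n^{1-q}$. So the theorem implies
\begin{equation}\label{eq:mix}
\Bigl|P^nh-\int h\mrd\nu\Bigr|\le\cE_n+C\|h\|_\infty\bigl(n^{1-q}+\min\{1,(Y_*/n)^q\}\bigr)\;.
\end{equation}
In particular, the stationary chain is mixing.

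The proof chooses $c,\phi,m,s,n_0$ and $\eps$, in that order. We twice use the following consequence of the Krylov-Bogolyubov argument. For a Feller operator $P$ on a compact space and a continuous function $h$,
\begin{equation}\label{eq:KB}
\lim_{m\to\infty}\ \sup\,\frac1m\sum_{j<m}P^jh=\max\Bigl\{\int h\mrd\nu':\nu'\text{ stationary}\Bigr\}\;.
\end{equation}

\subsection{Preliminaries about the independent model}

Let $Qh(z)=\int h(g_xz)\mrd x$. In this section, $\|\cdot\|_2$ is the norm of $L^2(S)$.

\begin{lemma}\label{lem:Q}
Area is the only $Q$-stationary probability measure on $S^*$. For each compact $\cK\subset S^*$ there is $C$ such that all $h\in L^2(S)$ of mean zero satisfy
\begin{equation}\label{eq:poinc}
\|1_\cK Qh\|_2^2\le\tfrac18\|h\|_2^2+C\bigl(\|h\|_2^2-\|Qh\|_2^2\bigr)\;.
\end{equation}
\end{lemma}

\begin{proof}
By (N1) and the inverse function theorem, the law of $g_xz$ has a density that depends continuously in $L^1$ on $z\in S^*$. These densities are uniformly integrable for $z\in\cK$. Truncating them and applying Schur's test shows that $1_\cK Q$ is a norm limit of Hilbert-Schmidt operators, so it is compact.

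Suppose that $\|Qh\|_2=\|h\|_2$. Then $h\circ g_x$ does not depend on $x$. If $E$ is the preimage under $h$ of a Borel set, it follows that $Q1_E$ is almost everywhere an indicator function. It is also continuous on the connected set $S^*$, so it is constant. Hence $h$ is constant. In particular area is ergodic. Every stationary measure on $S^*$ is absolutely continuous, and the first claim follows.

If~\eqref{eq:poinc} failed for every $C$, there would be unit vectors $h_n$ of mean zero with $\|Qh_n\|_2\to1$ and $\|1_\cK Qh_n\|_2^2\ge\frac18$. Any weak limit $h$ satisfies $Q^*Qh=h$, so $h=0$. This contradicts compactness of $1_\cK Q$.
\end{proof}

The maps $Dg_x$ define a chain on the projective tangent bundle of $S$. The \emph{exponent} of a stationary measure for this chain is the integral of $\int\log|Dg_x(z)\xi|\mrd x$, where $|\xi|=1$. We use the invariance principle~\cite{L,AV} in the following form: if an ergodic stationary measure projects to area and has nonpositive exponent, then its conditional measures $\sigma_z$ satisfy
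\begin{equation}\label{eq:inv}
(Dg_x(z))_*\sigma_z=\sigma_{g_xz}\quad\text{for almost all $(x,z)$.}
\end{equation}

\begin{lemma}\label{lem:exp}
There is $c\in(0,\frac18]$ such that every stationary measure that projects to area has exponent at least $4c$.
\end{lemma}

\begin{proof}
These measures form a compact set, and their ergodic components project to area. So it suffices to rule out~\eqref{eq:inv}.

Suppose that~\eqref{eq:inv} holds. By (N1), the formula $\int(Dg_x(z))^{-1}_*\sigma_{g_xz}\mrd x$ defines a version of $\sigma_z$ that is continuous on $S^*$. Then~\eqref{eq:inv} holds for all $x$ and all $z\in S^*$. The group generated by the $g_x$ has open orbits in $S^*$, so it is transitive there. Any metric or finite-valued line field that it preserves is smooth, because $x\mapsto g_xz$ is somewhere a local diffeomorphism.

If $\sigma_z$ has no atoms, its stabiliser in $SL_2(\R)$ is compact, so the group preserves a Riemannian metric with the given area form. A homogeneous surface of finite area is compact, whereas $S^*$ is not.

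Otherwise, the heaviest atoms form an invariant finite-valued line field. It is preserved by the flows of the Hamiltonian vector fields $(Dg_x)^{-1}\partial_{x_i}g_x$ and of their linear combinations. By (N1), these fields span every tangent plane of $S^*$. On a finite cover of $S^*$, which is again an annulus of finite area, we obtain an oriented foliation preserved by the lifted flows.

Choose a nonzero combination whose Hamiltonian $h$ takes equal values at the two poles. After a change of sign, $\max h>h(o_\pm)$. The flow of $h$ fixes a maximum point, so it preserves the leaf through that point, and hence $h$ is constant on this leaf. Thus the leaf is relatively compact, and the Poincar\'e-Bendixson theorem provides a closed leaf. Take one of our fields that is transverse to the closed leaf at some point. For small times its flow moves that leaf to a different, and hence disjoint, nearby leaf. This changes the area on either side of the leaf, which is impossible.
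\end{proof}

Put $\tau=c/20$. Fix a smooth $\phi\colon S\to[0,1]$ that equals $1$ near the poles and has average less than $\tau/2$. Stationary measures over the poles have exponent zero, and $\phi=1$ there. By Lemmas~\ref{lem:Q} and~\ref{lem:exp} and by~\eqref{eq:KB}, there is $m$ such that
\[
I(z,\xi)=\frac12\sum_{j<m}\phi(g^{(j)}z)+\log|Dg^{(m)}(z)\xi|
\]
has expectation at least $3cm$ for all $z$ and all unit vectors $\xi$. Here $g^{(j)}$ is the composition of the first $j$ of a sequence of independent maps $g_x$. Since $I$ is bounded, all small $s>0$ satisfy
\begin{equation}\label{eq:moment}
\sup_{z,\xi}\E\,e^{-2sI(z,\xi)}\le e^{-4csm}\;.
\end{equation}

For complex $\zeta$ with $|\zeta-1|\le\frac12$, define the killed operators
\[
Q_\zeta=e^{-\zeta s\phi}Q\;,\qquad P_\zeta=e^{-\zeta s\phi}P\;.
\]
Let $\cK$ be the closure of $\{\phi<1\}$. For $h$ of mean zero and small $s$, inequality~\eqref{eq:poinc} gives
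\[
\|Q_\zeta h\|_2^2\le e^{-s}\|Qh\|_2^2+s\|1_\cK Qh\|_2^2\le e^{-s/2}\|h\|_2^2\;.
\]
Fix $s\in(0,\frac12)$ such that this and~\eqref{eq:moment} hold. The first two singular values of $Q_\zeta$ are then at most $1$ and $e^{-s/4}$. Their product is the norm of the exterior square, which is submultiplicative. So the second singular value of $Q_\zeta^n$ is at most $e^{-sn/8}$, and
\begin{equation}\label{eq:hyper}
\|Q_\zeta^nh\|_2\le2e^{-csn}\|h\|_2\quad\text{on a hyperplane of $L^2(S)$ that depends on $n$ and $\zeta$.}
\end{equation}

\subsection{A Lasota-Yorke inequality}

For a function $h$ on $S$, let
\[
[h]^2=\iint\frac{|h(z)-h(z')|^2}{|z-z'|^{2+2s}}\mrd z\mrd z'\;.
\]
If $G$ and $G'$ preserve area, then
\begin{equation}\label{eq:comp}
\|h\circ G-h\circ G'\|_2\le C\|G-G'\|_\infty^s[h]\;.
\end{equation}
To see this, compare $h(Gz)$ and $h(G'z)$ with the average of $h$ over the disc of radius $\|G-G'\|_\infty$ about $Gz$.

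The next lemma is a weighted variant of the main estimate of~\cite{DD}. We give a proof that needs little smoothness.

\begin{lemma}\label{lem:sob}
Let $(\bar p_w)$ be a finite probability vector. Let $G_w$ be area-preserving diffeomorphisms of $S$, and let $b_w$ be complex functions, with $\|G_w^{\pm1}\|_{C^2}\le K$ and $\|b_w^{\pm1}\|_{C^1}\le K$. Put
\[
\Theta=\sup_{z,\,|\xi|=1}\sum_w\bar p_w|b_w(z)|^2|DG_w(z)\xi|^{-2s}\;.
\]
For each $\eta>0$ there is $C=C(K,s,\eta)$ such that, for all functions $h_w$,
\[
\Bigl[\sum_w\bar p_wb_w\,h_w\circ G_w\Bigr]^2\le(1+\eta)\Theta\max_w[h_w]^2+C\max_w\|h_w\|_2^2\;.
\]
\end{lemma}

\begin{proof}
First consider constants $b_w$ and maps $G_w\in SL_2(\R)$ on the plane. There $[h]^2$ is a constant multiple of $\int|\xi|^{2s}|\hat h(\xi)|^2\mrd\xi$. Put $\xi_w=(G_w^{-1})^{T}\xi$, so that $|\xi_w|=|G_w\xi^\perp|$. By the Cauchy-Schwarz inequality,
\[
|\xi|^{2s}\Bigl|\sum_w\bar p_wb_w\hat h_w(\xi_w)\Bigr|^2\le\Theta\sum_w\bar p_w|\xi_w|^{2s}|\hat h_w(\xi_w)|^2\;.
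\]
Integration gives the bound $\Theta\sum_w\bar p_w[h_w]^2$.

In general, take real Lipschitz functions $\psi_i$ with $\sum\psi_i^2=1$, supported in small discs with centres $z_i$. The identity
\[
\sum_i|(\psi_ih)(z)-(\psi_ih)(z')|^2=|h(z)-h(z')|^2+\re\bigl(h(z)\overline{h(z')}\bigr)\sum_i(\psi_i(z)-\psi_i(z'))^2
\]
shows that $\sum_i[\psi_ih]^2=[h]^2+O(\|h\|_2^2)$. Use area-preserving charts at $z_i$ and $G_wz_i$ that are isometric at these points, and write
\[
\psi_ib_w\,h_w\circ G_w=b_w(z_i)\,h_{w,i}\circ DG_w(z_i)\;.
\]
The function $h_{w,i}$ is obtained from $(\psi_i\circ G_w^{-1})h_w$ by multiplying by a Lipschitz function close to $1$, and by a change of variables with bi-Lipschitz constant close to $1$. Each of these operations, and the passage between sphere and plane, changes $[\,\cdot\,]^2$ by a factor close to $1$, up to $O(\|\cdot\|_2^2)$. Apply the planar bound for each $i$. Then sum over $i$, using the identity for the families $(\psi_i)$ and $(\psi_i\circ G_w^{-1})$.
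\end{proof}

For a Lipschitz function $h$ on $\cX$, write $h_\omega=h(\omega,\cdot)$ and
\[
|h|_0=\sup_\omega\|h_\omega\|_2\;,\qquad
[h]=\sup_\omega[h_\omega]\;,\qquad
\langle h\rangle=\sup_{\omega\approx\omega'}\frac{\|h_\omega-h_{\omega'}\|_2}{d(\omega,\omega')^s}\;.
\]
Let $\|h\|$ be the sum of these three quantities. In the next lemma and its proof, $C$ is independent of $n$, $\zeta$ and the model, and $o(1)$ refers to $\eps\to0$ with $n$ fixed.

\begin{lemma}\label{lem:block}
Let $n\ge1$. If $\eps$ is small depending on $n$, then $\|P_\zeta^{3n}\|\le C$, and $\|P_\zeta^{3n}h\|\le Ce^{-csn}\|h\|$ for all $h$ in the kernel of some linear functional.
\end{lemma}

\begin{proof}
The function $(P_\zeta^mh)_\omega$ is a sum of the kind in Lemma~\ref{lem:sob}, taken over paths $w$ of length $m$. By (M2), (M3) and~\eqref{eq:moment}, we have $\Theta\le e^{-4csm}+o(1)$. Hence
\[
[P_\zeta^mh]\le e^{-csm}[h]+C|h|_0\;.
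\]
Directly from (M2) and~\eqref{eq:comp},
\[
|P_\zeta h|_0\le e^\eps|h|_0\;,\qquad
[P_\zeta h]\le C([h]+|h|_0)\;,\qquad
\langle P_\zeta h\rangle\le e^\eps4^{-s}\langle h\rangle+C\eps^s([h]+|h|_0)\;.
\]
Iterating these bounds gives, for $j\le3n$,
\begin{equation}\label{eq:LY}
\|P_\zeta^jh\|\le Ce^{-csj}\|h\|+C|h|_0\;,\qquad
\langle P_\zeta^nh\rangle\le(Ce^{-csn}+o(1))\|h\|\;.
\end{equation}

In the formula for $P_\zeta h$, replace $h_{\omega e}$ by $h_{\omega_j}$, where $e$ ends at $j$. Using (M2), (M3) and~\eqref{eq:comp}, we get $|P_\zeta h-Q_\zeta\bar h|_0\le e^\eps\langle h\rangle+o(1)\|h\|$. Apply this also to the functions $Q_\zeta^j\bar h$, which do not depend on $\omega$. The result is
\[
|P_\zeta^nh-Q_\zeta^n\bar h|_0\le C\langle h\rangle+o(1)\|h\|\;.
\]
Now let $h'=P_\zeta^nh$, and require that $\bar h'$ lie in the hyperplane in~\eqref{eq:hyper}. This is one linear condition on $h$. The last estimate, applied to $h'$, gives $|P_\zeta^{2n}h|_0\le(Ce^{-csn}+o(1))\|h\|$. A further application of~\eqref{eq:LY} completes the proof.
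\end{proof}

\subsection{Removing the killing}

\begin{proof}[Proof of Theorem~\ref{thm:mix}(b)]
Write $(h\wedge h')(y,y')=h(y)h'(y')-h'(y)h(y')$. Given a linear functional, we can write $h\wedge h'=h_1\wedge h_2$ with $h_1$ in its kernel and $\|h_1\|\|h_2\|\le2\|h\|\|h'\|$. Indeed, after normalising $h$ and $h'$, it suffices to subtract from one of them a multiple of the other with coefficient of modulus at most $1$.

By Lemma~\ref{lem:block}, applying $P_\zeta^{3n_0}$ to both factors therefore gives a wedge whose product of norms is at most $2C^2e^{-csn_0}\|h\|\|h'\|$. Fix $n_0$ with $2C^2\le e^{csn_0/4}$, and iterate. We find that $F_n(\zeta)=P_\zeta^nh\wedge P_\zeta^n1$ satisfies
\[
\sup_{\omega,\omega'}\|F_n(\zeta)(\omega,\cdot\,;\omega',\cdot)\|_{L^2(S\times S)}\lesssim e^{-csn/4}\|h\|_{\Lip}\;.
\]
Also $\|F_n(\zeta)\|_{\Lip}\le K^n\|h\|_{\Lip}$, with $K$ independent of the model. Choose $l_0$ with $4^{-l_0}K\le e^{-cs/4}$, and take $\eps$ so small that $2\eps l_0\le cs/20$. Applying Proposition~\ref{prop:model}(c) in each variable, with $l=l_0n$, gives
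\begin{equation}\label{eq:Fn}
\|F_n(\zeta)\|_{L^1(\nu\times\nu)}\lesssim e^{-csn/5}\|h\|_{\Lip}\qquad\text{for }|\zeta-1|\le\tfrac12\;.
\end{equation}

Put $Z=h(X_n)-h(X_n')$ and $U=s(U_n+U_n')$. Integrating $F_n(\zeta)$ in its second variable gives $\E_y[Ze^{-\zeta U}]$, which is entire in $\zeta$. Let $J=\lceil csn/5\rceil$. The Taylor polynomial of degree $J$ at $\zeta=1$, evaluated at $\zeta=0$, equals
\[
\E_y[Z\,\varphi(U)]\;,\qquad\text{where}\quad\varphi(U)=e^{-U}\sum_{j\le J}\frac{U^j}{j!}\in[0,1]\;.
\]
By Cauchy's estimates and~\eqref{eq:Fn}, its norm in $L^1(\nu)$ is $O(2^Je^{-J}\|h\|_{\Lip})$. It is also linear in $h$ and bounded by $2\|h\|_\infty$. Approximating $h\in C^\eta$ by Lipschitz functions gives the bound $O(\vartheta^n\|h\|_{C^\eta})$.

It remains to estimate $\E_y[Z(1-\varphi(U))]$. The quantity $1-\varphi(U)$ is a Poisson tail probability, so it is at most $2^{-J}e^U$. If $\max\{U_n,U_n'\}\le\tau n$, then $U\le J/2$ and this bound is exponentially small. On the complementary event we use $1-\varphi\le1$.
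\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}(a)]
We claim that for small $\eps$, every stationary $\nu'$ on $\Sigma\times S^*$ has $\int\phi\mrd\nu'\le\tau/2$. Take a sequence of such measures, for models with $\eps\to0$. Any weak limit of their $S$-marginals is $Q$-stationary. It gives no mass to the poles, by the uniform bound in Corollary~\ref{cor:lyap}(c). By Lemma~\ref{lem:Q} it is area, and the claim follows.

The continuous function $\phi-u_+-u_-$ vanishes at the poles. By the claim and Corollary~\ref{cor:lyap}(c), its integral against any stationary measure is at most $\tau/2$. A function differs from its Ces\`aro average under $P$ by $(1-P)$ applied to a bounded function. So~\eqref{eq:KB} gives
\[
\phi\le\tfrac34\tau+(1-P)\tilde Y\;,\qquad\text{where}\quad 0\le\tilde Y=Y_*+O(1)\;.
\]
Therefore $U_n\le\frac34\tau n+\tilde Y(y)+\mathcal M_n$, where $\mathcal M$ is a martingale with increments $O(Y_*(X_j)^{1/2})$. We may assume that $\tilde Y(y)\le\tau n/8$, since otherwise there is nothing to prove.

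Put $R=n+Y_*(y)^q$. Corollary~\ref{cor:lyap}(b) and the maximal inequality for supermartingales give
\[
\E_y\sum_{j<n}Y_*(X_j)^{q-1}\lesssim R\;,\qquad
\PP_y\bigl(\max_{j\le n}Y_*(X_j)>n\bigr)\lesssim Rn^{-q}\;.
\]
Stop $\mathcal M$ when $Y_*$ first exceeds $n$. The stopped martingale has variance $O(n^{2-q}R)$ at time $n$. Hence $\PP_y(\mathcal M_n>\tau n/8)\lesssim Rn^{-q}$, as required.
\end{proof}

\section{Weak convergence and tightness in \texorpdfstring{$p$}{p}-variation}\label{sec:limit}

In this section we fix a model to which Theorems~\ref{thm:bessel} and~\ref{thm:mix} apply, and we prove Theorem~\ref{thm:main}. The chain is stationary unless stated otherwise, and $\|\cdot\|_p$ is the corresponding $L^p$ norm. Write
\[
S_nh=\sum_{j<n}h(X_j)\;,\qquad W_n^h(t)=n^{-1/\alpha}S_{\lfloor nt\rfloor}h\;.
\]

\begin{thm}\label{thm:neg}
Let $h\colon\cX\to\R$ be H\"older with $\int h\mrd\nu=\int h\mrd\nu^+=\int h\mrd\nu^-=0$. Then $\E\|W_n^h\|_{p\var}\to0$ for every $p>\alpha$.
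\end{thm}

\begin{thm}\label{thm:u}
The pair $(W_n^{u_+},W_n^{u_-})$ converges weakly, in the product of the $\mathcal M_1$ topologies, to the pair $(L^+,L^-)$ of Theorem~\ref{thm:main} with
\begin{equation}\label{eq:C}
C_\pm=\frac{\alpha(\alpha-1)^\alpha}{4\,\Gamma(\alpha)}\,D_\pm^{1-\alpha}\;.
\end{equation}
Moreover, $\|W_n^{u_\pm}\|_{p\var}$ is tight for every $p>\alpha$.
\end{thm}

Both proofs use the Rademacher-Menshov decomposition. For an integer interval $I\subset[0,n)$, let $S_Ih=\sum_{j\in I}h(X_j)$. Each such interval is a disjoint union of dyadic intervals, at most two of each length. So for disjoint intervals $I_i$ of length at most $l$,
\begin{equation}\label{eq:RM}
\Bigl(\sum_i(S_{I_i}h)_-^p\Bigr)^{1/p}\le2\sum_{j:\,2^j\le l}A_j\;,\qquad
A_j=\Bigl(\sum_{I\text{ dyadic},\,|I|=2^j}(S_Ih)_-^p\Bigr)^{1/p}\;.
\end{equation}

\subsection{Observables with mean zero on the tori}

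\begin{lemma}\label{lem:boot}
Let $h$ be H\"older with $\int h\mrd\nu=0$, and suppose that $h$ vanishes at both poles. Then $\|P^nh\|_1\lesssim n^{1-\gamma}$ for some $\gamma\in(\alpha,2)$.
\end{lemma}

\begin{proof}
Choose a set $\cK=\{Y_*\le C\}$ outside which $u_++u_-\ge\frac12$, and let $T=\min\{j\ge0:X_j\in\cK\}$. By the definition of $u_\pm$ and optional stopping, $\E_yT\lesssim Y_*(y)$. Hence
\[
\PP(T>n)\lesssim\int\min\{1,Y_*/n\}\mrd\nu\lesssim n^{1-\alpha}\;.
\]
By stationarity, $\PP(T=j)$ is nonincreasing in $j$. So $\PP(T=j)\lesssim j^{-\alpha}$.

The Markov property gives
\[
|P^nh(y)|\le\E_y[\,|h(X_n)|\,;T>n]+\sum_{j=0}^n\E_y[\,|P^{n-j}h|(X_j)\,;T=j]\;.
\]
By~\eqref{eq:mix}, we have $|P^lh|\le\cE_l+Cl^{1-q}$ on $\cK$. So the terms with $j\le n/2$ add up to at most $C_0n^{1-q}$, for some constant $C_0$, plus a function with exponentially small integral. The terms with $j>n/2$ have total integral
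\[
\lesssim n^{-\alpha}+\sum_{1\le l<n/2}\min\{n^{-\alpha},\ \vartheta^l+n^{-\alpha}l^{1-q}\}\lesssim n^{2-\alpha-q}\;.
\]
For the first term, note that $|h|\lesssim Y_*^{-\eta}$ for some $\eta>0$. From a state with $Y_*\le\sqrt n$, the chain enters $\cK$ within $C\sqrt n$ steps with probability at least $\frac12$. So the first term has integral
\[
\lesssim n^{-\eta/2}\,\PP(T>n)+\PP(n<T\le n+C\sqrt n)\lesssim n^{1-\alpha-\eta/2}+n^{1/2-\alpha}\;.
\]
Altogether, $\bigl\|(|P^nh|-C_0n^{1-q})_+\bigr\|_1\lesssim n^{1-\alpha-\eta'}$ for some $\eta'>0$.

Now apply Theorem~\ref{thm:mix}(b) to the function $P^nh$, whose H\"older norm is $O(K^n)$. Use time $ln$, where $l$ is fixed with $\vartheta^lK<1$. The exceptional event has probability $O(n^{1-q})$, so
\[
\|P^{(l+1)n}h\|_1\lesssim(\vartheta^lK)^n+n^{2-2q}+n^{1-\alpha-\eta'}\;.
\]
The lemma follows, since $2-2q<1-\alpha$ and $\|P^nh\|_1$ is nonincreasing.
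\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
At each pole, $L_0^nh$ tends to zero exponentially fast, by the contraction property of $L_0$ and approximation by Lipschitz functions. So $\sum_nL_0^nh$ is H\"older. Extending these two functions to $\cX$, we can write $h=h'+(1-P)\chi$, where $\chi$ is H\"older and $h'$ satisfies the hypotheses of Lemma~\ref{lem:boot}. Up to a bounded error, $S_n(1-P)\chi$ is a martingale with bounded increments.

For $h'$ we use a truncated martingale decomposition, in the spirit of~\cite{DM}. Let $\chi_l=\sum_{j<l}P^jh'$, so that $h'=(1-P)\chi_l+P^lh'$. Then $S_nh'$ is the sum of $S_nP^lh'$, a term of size $O(l)$, and a martingale with variance
\[
n\int(\chi_l-P\chi_l)(\chi_l+P\chi_l)\mrd\nu\le4n\|h'\|_\infty\|\chi_l\|_1\lesssim nl^{2-\gamma}\;.
\]
Hence $\PP(|S_nh'|>Cl)\lesssim nl^{-\gamma}$ for all $l\ge1$. It follows that $\E|S_nh|^p\lesssim n$ for $p\in(\alpha,\gamma)$.

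Applying~\eqref{eq:RM} to $h$ and to $-h$ gives $\E\|W_n^h\|_{p\var}\lesssim n^{1/p-1/\alpha}\log n\to0$. The $p$-variation is nonincreasing in $p$, so the conclusion holds for all $p>\alpha$.
\end{proof}

\subsection{Finite-dimensional distributions}

\begin{lemma}\label{lem:fdd}
The finite-dimensional distributions of $(W_n^{u_+},W_n^{u_-})$ converge to those of $(L^+,L^-)$.
\end{lemma}

\begin{proof}
We construct an approximate eigenfunction of the twisted operator. Let $K_\alpha$ be the modified Bessel function, and put
\[
\Phi(\zeta)=\frac{2}{\Gamma(\alpha)}\,\bigl((\alpha-1)\zeta\bigr)^{\alpha/2}K_\alpha\bigl(2\sqrt{(\alpha-1)\zeta}\bigr)\;.
\]
Then $\cL\Phi=\Phi$. The function $\Phi$ and its derivatives decay rapidly at infinity along the imaginary axis. At zero,
\[
\Phi(\zeta)=1-\zeta+b_\alpha\zeta^\alpha+O(|\zeta|^2)\;,\qquad
b_\alpha=(\alpha-1)^\alpha\,\Gamma(-\alpha)/\Gamma(\alpha)\;,
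\]
and this expansion may be differentiated.

\emph{One pole.}
For real $t$, write $F_t(r)=\Phi(-itr)=1+itr+H_t(r)$. Then
\[
\cL H_t=it(1-F_t)\;,\qquad |F_t(Y)-1|\lesssim(|t|Y)^{\alpha-1}\;,\qquad |H_t|_Y\lesssim|t|^\alpha Y^{\alpha-1}\;.
\]
Define
\[
\Delta_t=(P-1)F_t^\sharp+it\,uF_t(Y)=(P-1)H_t^\sharp+it\,u\,(F_t(Y)-1)\;.
\]
By~\eqref{eq:gen}, and since $\alpha-1=2\delta$,
\[
\Delta_t=it(u-1)(F_t(Y)-1)+O(|t|^\alpha Y^\delta)=O(|t|^\alpha Y^\delta)\;.
\]
At each fixed state, $\Delta_t=b_\alpha(-it)^\alpha w+O(t^2)$, where $w=(P-1)(r^\alpha)^\sharp$. By Corollary~\ref{cor:lyap}(a), $Y^\delta\in L^p(\nu)$ for $p<2$. So dominated convergence gives
\begin{equation}\label{eq:Delta}
\|\Delta_t-b_\alpha(-it)^\alpha w\|_1=o(|t|^\alpha)\;.
\end{equation}

To compute $\int w\mrd\nu$, let $\psi$ be a smooth nonincreasing function that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Take $F(r)=r^\alpha\psi(r/R)$. As $R\to\infty$, the function $(P-1)F^\sharp-\cL F(Y)$ tends to $w$ and is dominated by $CY^\delta$. Also $\int(P-1)F^\sharp\mrd\nu=0$. Using Corollary~\ref{cor:lyap}(a) and the identity $(\alpha-1)r^{-\alpha}\cL F=(r^{1-\alpha}F')'$, we get
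\[
\int w\mrd\nu=-\lim_{R\to\infty}\int\cL F(Y)\mrd\nu=-\frac{D^{1-\alpha}}4\Bigl[r^{1-\alpha}(r^\alpha\psi)'\Bigr]_1^\infty=\frac{\alpha D^{1-\alpha}}4\;.
\]

\emph{Two poles.}
Fix real numbers $\theta^\pm$, and put $t^\pm=\theta^\pm n^{-1/\alpha}$. Define
\[
h=t^+u_++t^-u_-\;,\qquad \varphi=F_{t^+}^\sharp+F_{t^-}^\sharp-1\;,\qquad
w_*=b_\alpha\sum_\pm(-i\theta^\pm)^\alpha w_\pm\;,
\]
where each term is formed at its own pole. The functions $\varphi$ are uniformly bounded and tend to $1$ pointwise. Since $u_\pm$ vanishes near the other pole,
\[
e^{ih}P\varphi-\varphi=\Delta_{t^+}+\Delta_{t^-}+O(n^{-2/\alpha})\;.
\]
By~\eqref{eq:Delta}, the right side is $w_*/n+o(1/n)$ in $L^1(\nu)$. Moreover,
\[
\Upsilon=\int w_*\mrd\nu=\sum_\pm C_\pm\Gamma(-\alpha)(-i\theta^\pm)^\alpha
\]
is the characteristic exponent of $(L^+,L^-)$ at $(\theta^+,\theta^-)$.

Let $Z$ be any function of the past up to time $0$ with $|Z|\le1$, and put $Z_j=Z\exp(iS_jh-j\Upsilon/n)$. Uniformly in $Z$ and in $j\le n$,
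\[
\E[Z_{j+1}\varphi(X_{j+1})]-\E[Z_j\varphi(X_j)]=n^{-1}\,\E\bigl[Z_j(w_*(X_j)-\Upsilon)\bigr]+o(1/n)\;.
\]
Sum this over $j<\lfloor nt\rfloor$. The $Z_j$ are bounded, and $Z_{j+1}-Z_j=O(n^{-1/\alpha})$. Grouping the terms into blocks of fixed length $l$ bounds the sum by $C\|l^{-1}S_lw_*-\Upsilon\|_1+o(1)$. By the ergodic theorem this is arbitrarily small. Hence
\[
\E\bigl[Z\exp(iS_{\lfloor nt\rfloor}h)\bigr]-e^{t\Upsilon}\,\E Z\to0\qquad\text{uniformly in }Z\;.
\]
By stationarity we may apply this to consecutive increments, and the lemma follows.
\end{proof}

\subsection{Tightness}

The sums $S_nu_\pm$ have heavy upper tails but light lower tails. This controls both their oscillation and their $p$-variation.

\begin{lemma}\label{lem:lower}
For $u=u_\pm$ and $1\le p<2$, we have $\|(S_nu)_-\|_p\lesssim n^{1/\alpha}$.
\end{lemma}

\begin{proof}
With $\psi$ as in the previous proof, define $\Theta$ by $\Theta(0)=0$ and $\Theta'(r)=(1-\alpha r^{\alpha-1})\psi(r)$. Then
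\[
\cL\Theta=-\psi+(\alpha-1)^{-1}r(1-\alpha r^{\alpha-1})\psi'\ge-1\;.
\]
Put $R=n^{1/\alpha}$ and $F(r)=R\,\Theta(r/R)$. Applying~\eqref{eq:gen} to $r-F(r)$ gives
\[
u\ge(1-P)F^\sharp-CR^{1-\alpha}Y^\delta\;.
\]
The sum of the last term has $L^p$ norm $O(nR^{1-\alpha})=O(R)$. Up to an error $O(R)$, the sum $S_n(1-P)F^\sharp$ is a martingale with variance
\[
\lesssim n\int Y1_{\{Y\le CR\}}\mrd\nu\lesssim nR^{2-\alpha}=R^2\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:u}]
Let $u=u_\pm$ and $p\in(\alpha,2)$. By Lemma~\ref{lem:lower}, the quantities in~\eqref{eq:RM} satisfy
\begin{equation}\label{eq:Aj}
n^{-1/\alpha}\|A_j\|_p\lesssim(2^j/n)^{1/\alpha-1/p}\;.
\end{equation}
So the largest decrease of $W_n^u$ over a time interval of length at most $\eta$ has expectation $O((\eta+1/n)^{1/\alpha-1/p})$. For $t_1<t<t_2\le t_1+\eta$, this decrease bounds the distance from $W_n^u(t)$ to the segment between $W_n^u(t_1)$ and $W_n^u(t_2)$. That distance defines the $\mathcal M_1$ modulus. Skorokhod's criterion~\cite{Sk} states that convergence of finite-dimensional distributions, together with smallness of this modulus in probability, implies $\mathcal M_1$ convergence. So each component converges, and joint convergence follows from Lemma~\ref{lem:fdd}.

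Put $V_n=2n^{-1/\alpha}\sum_jA_j$, which is tight by~\eqref{eq:Aj}. Any $l$ nonoverlapping intervals can be completed to a partition of $[0,1]$ into at most $3l$ intervals. Over this partition, the sum of the absolute increments of $W_n^u$ equals $W_n^u(1)$ plus twice the sum of their negative parts. By~\eqref{eq:RM} and H\"older's inequality, it is at most $|W_n^u(1)|+6l^{1-1/p}V_n$. So in any partition, the $l$th largest absolute increment is at most $(|W_n^u(1)|+6V_n)\,l^{-1/p}$. For $p'>p$ we conclude that
\[
\|W_n^u\|_{p'\var}\lesssim|W_n^u(1)|+V_n\;.
\]
The right side is tight, and $p$ can be taken arbitrarily close to $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eps$ as required in Sections~\ref{sec:near} and~\ref{sec:away}, and then choose $N$, $\kappa$ and $\cU$ by Proposition~\ref{prop:model}. Part (a) follows from~\eqref{eq:mix} and Proposition~\ref{prop:model}(a).

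Given $v$, Proposition~\ref{prop:model}(d) allows us to write
\[
v=(\bar v_+u_++\bar v_-u_-+h)(X_1)+\chi\circ f-\chi\;.
\]
By Theorem~\ref{thm:bessel}(c) and Corollary~\ref{cor:lyap}(c), each component of $h$ satisfies the hypotheses of Theorem~\ref{thm:neg}. The coboundary contributes $O(n^{1/p-1/\alpha})$ to the $p$-variation. So up to a shift of the chain by one step, $W_n$ differs from $\bar v_+W_n^{u_+}+\bar v_-W_n^{u_-}$ by a process whose $p$-variation tends to zero in probability, for every $p>\alpha$.

Part (c) for $\PP=\mu$ now follows from Theorem~\ref{thm:u}. The processes $L^\pm$ are independent, so almost surely they have no common jumps. Addition is $\cSM_1$-continuous at pairs of paths without common jumps~\cite[Section~12.7]{W}. This proves (b) for $\PP=\mu$.

Tightness passes to any $\PP\ll\mu$. So does weak convergence, by~\cite[Theorem~1]{Z}, because $\mu$ is ergodic and the $\cSM_1$ distance between $W_n$ and $W_n\circ f$ tends to zero.
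\end{proof}

\section{The spin map and homogenisation}\label{sec:ex}

In this section we return to the example~\eqref{eq:spin} and the system~\eqref{eq:fs}.

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
The map~\eqref{eq:spin} has the form $f_{N,\kappa}$, where $H$ runs the two Hamiltonians one after the other. So it suffices to check (N1) and (N2). Signs below depend on conventions and play no role.

Let $R_\theta$ be the rotation by $\theta$, and let $\Phi^t$ be the Hamiltonian flow of $\re(z_1+iz_2)^k$ on $S$. Then
\[
g_x=\Phi^{\sin2\pi x_2}\circ R_{\pm\sin2\pi x_1}\;.
\]
Along $\Phi^t$ we have $\dot z_3=\pm k\im(z_1+iz_2)^k$. Hence the Jacobian of $(\theta,t)\mapsto\Phi^tR_\theta z$ is $\pm k\im\bigl(e^{ik\theta}(z_1+iz_2)^k\bigr)$. For $z\in S^*$ it vanishes only at isolated values of $\theta$, which proves (N1).

Near a pole, $\Phi^tz=z+O(\rho^{k-1})$ and $\rho^2=2(1\mp z_3)$. Therefore
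\[
\sfa_x=e^{\pm i\sin2\pi x_1}\;,\qquad \sfc_x=\pm2ik\sin(2\pi x_2)\,\sfa_x^k\;.
\]
The first function is nonconstant and depends only on $x_1$, whereas the second depends on $x_2$. This proves (N2).
\end{proof}

\begin{rmk}
In this example $h_*=0$ in~\eqref{eq:m2}. So for $N$ and $\kappa$ large and $\cU$ small, the constants $D_\pm$ in~\eqref{eq:C} are close to $k^2(k-2)/2$.
\end{rmk}

Parts (b) and (c) of Theorem~\ref{thm:main} are the two hypotheses of~\cite[Theorem~2.6 and Corollary~2.8]{CFKM}. We conclude that superdiffusive homogenisation holds on an open set of equivariant symplectic fast dynamics.

\begin{cor}
Let $f\in\cU$, $v$ and $\PP$ be as in Theorem~\ref{thm:main}, and put $L=\bar v_+L^++\bar v_-L^-$. Suppose that $a\colon\R^m\to\R^m$ and $b\colon\R^m\to\R^{m\times d}$ have finite $C^\beta$ and $C^\gamma$ norms respectively, where $\beta>1$ and $\gamma>\alpha$. Solve~\eqref{eq:fs} with $\xi_0^{(n)}\to\xi$ and with $y_0$ distributed according to $\PP$, and set $\Xi_n(t)=\xi^{(n)}_{\lfloor nt\rfloor}$. Let $\Xi$ solve the Marcus equation~\eqref{eq:SDE} with $\Xi(0)=\xi$.

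Then for each $p>\alpha$, the pair $(W_n,\Xi_n)$ converges weakly to $(L,\Xi)$ in the generalised $p$-variation Skorokhod topology of~\cite[Theorem~2.6]{CFKM}. In particular, the finite-dimensional distributions of $\Xi_n$ converge to those of $\Xi$.\qed
\end{cor}

\end{document}
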